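\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Density estimates for small eigenvalues]{Density estimates for small eigenvalues of shrinkers and minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Poincar\'e inequality conjectured by Yau holds on every closed embedded minimal hypersurface in the sphere, up to an arbitrarily small loss in the constant and an $L^1$ term whose coefficient grows more slowly than any power of the curvature. The same is true for closed embedded shrinkers. This gives a density estimate of Sarnak--Xue type for the eigenvalues below the conjectured threshold.
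\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the low eigenvalues of a closed, connected, embedded hypersurface $M$ of dimension $n \geq 2$. We treat two cases together. In the \emph{shrinker case}, $M \subset \R^{n+1}$ satisfies $H = \frac{1}{2} \langle x,\nu \rangle$. We put $\cL = \Delta_M - \frac{1}{2} \langle x,\nabla^M \cdot \rangle$ and $k = \frac{1}{2}$, and we write $\cV = (4\pi)^{-\frac{n}{2}} \int_M e^{-\frac{|x|^2}{4}}$ for the entropy. In the \emph{spherical case}, $M \subset S^{n+1} \subset \R^{n+2}$ is minimal, and we put $\cL = \Delta_M$, $k=n$, and $\cV = |M|/|S^n|$. Let $\mu$ denote the Gaussian measure or the volume measure on $M$, respectively, normalized to have mass $1$. In both cases $\cL x = -kx$ and $\cV \geq 1$. We write $K = 2 + \max_M |A|$, where $A$ is the second fundamental form.

\begin{theorem}
\label{main.thm}
For each $\eps>0$ there is a constant $C = C(n,\eps)$ such that
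\[\int_M |\nabla f|^2 \, d\mu \geq (k-\eps) \int_M f^2 \, d\mu - C K^\eps \Big ( \int_M |f| \, d\mu \Big )^2\]
for all $f \in H^1(M)$.
\end{theorem}

\begin{corollary}
\label{density}
For $0 \leq \lambda \leq k$ and $\eps>0$, the number of eigenvalues of $-\cL$ in $[0,\lambda]$ is at most $C(n,\eps) \, K^\eps \, \cV^{\frac{\lambda}{k}}$.
\end{corollary}

\begin{corollary}
\label{mixing}
In the spherical case, the heat kernel of $M$ with respect to $\mu$ satisfies $\frac{1}{2} \leq p_t(x,y) \leq \frac{3}{2}$ for $t \geq \frac{1}{n} \log \cV + \eps \log K + C(n,\eps)$.
\end{corollary}

Yau \cite{Yau} conjectured that the first nonzero eigenvalue is $\lambda_1 = k$ in the spherical case, and one can ask the same for shrinkers. The bound $\lambda_1 \geq \frac{k}{2}$ is due to Choi and Wang \cite{CW} in the sphere, to Ding and Xin \cite{DX} for closed shrinkers, and to Brendle and Tsiamis \cite{BT} for properly embedded shrinkers. The bound of Choi and Wang has been improved by terms which depend on the curvature (see \cite{DSS}, \cite{JTZ}, \cite{Yu}, \cite{Zhao}). The value $n$ is known for special classes, including isoparametric hypersurfaces \cite{TY}, certain symmetric surfaces \cite{CS}, and hypersurfaces of constant scalar curvature \cite{Chen}.

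We do not prove Yau's conjecture, and our argument gives no new bound for $\lambda_1$ itself. We obtain the conjectured constant $k$, rather than $\frac{k}{2}$, in estimates which hold for every $M$. These estimates are of interest when $\cV$ is large. By work of Cheng, Li, and Yau \cite{CLY} and of Colding and Minicozzi \cite{CM1}, there are at most $C(n) \, \cV$ eigenvalues in $[0,k]$. Corollary \ref{density} saves a power of $\cV$ for every $\lambda<k$, provided that $K$ is bounded by a fixed power of $\cV$. It relates to Yau's conjecture as the density estimates of Sarnak and Xue \cite{SX} relate to Selberg's eigenvalue conjecture. Under the same proviso, Corollary \ref{mixing} agrees to leading order with the bound $\frac{1}{n} \log \cV + C$ that Yau's conjecture would give. The estimate of Choi and Wang gives $\frac{2}{n} \log \cV + C$. We do not know whether the dependence on $K$ can be removed.

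The proof of Theorem \ref{main.thm} does not use the Reilly formula. If the theorem fails, a variational problem yields a positive function $u$ which is highly concentrated and almost an eigenfunction (see Proposition \ref{minimizer}). We measure the oscillation of $\log u$ at the scale $e^s$ by a function $h(x,s)$. Small oscillations are measured by a two-point function (see Proposition \ref{two.point}). This loses the constant $k$ where the tangent planes are far from orthogonal to the chord, but the loss is summable over all scales. Large oscillations are measured by a distance from $x$ to a probability measure, for which there is no such loss (see Proposition \ref{multi.point}). Integrating over $x$ and $s$ gives a contradiction (see Proposition \ref{bound.for.D}).

The two-point argument follows the method of Ishii and Lions \cite{IL}. Lemma \ref{coupling} is modeled on Neel's coupling of Brownian motions on minimal surfaces \cite{Neel}; see also the recent work of Colding and Minicozzi \cite{CM2} on the logarithm of the distance between two flows. The function $F$ in Definition \ref{def.F} is a regularization of a formula for the canonical conformal metric of Kulkarni and Pinkall \cite{KP}. The corollaries follow by an argument of Nash \cite{Nash}.

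\section{A variational problem}

We fix $\eps \in (0,\frac{1}{10})$. The letters $C$ and $c$ denote positive constants which depend only on $n$ and $\eps$.

\begin{lemma}
\label{geometry}
We have $\cV \leq K^C$, $|x| \leq CK$, and $\operatorname{dist}_M(x,y) \leq K^C |x-y|$ for all $x,y \in M$.
\end{lemma}

\textbf{Proof.}
In the shrinker case, $|x| = 2|H|$ at a point where $|x|$ is maximal. This gives $|x| \leq CK$. Geodesics in $M$ have Euclidean curvature at most $K$. Hence $|x-y| \geq \frac{1}{2} \operatorname{dist}_M(x,y)$ whenever $\operatorname{dist}_M(x,y) \leq \frac{1}{K}$.

We minimize $|x-y|$ over all pairs with $\operatorname{dist}_M(x,y) \geq \frac{1}{K}$. If the minimum is less than $\frac{1}{2K}$, it is a positive local minimum on $M \times M$, and so $T_x M = T_y M$. Move $x$ and $y$ along geodesics with the same initial velocity, and sum the second derivatives of $|x-y|^2$ over an orthonormal basis. The result is $2 \langle x-y,\cL x - \cL y \rangle = -2k |x-y|^2 < 0$, which is impossible.

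Thus points at intrinsic distance at least $\frac{1}{K}$ have Euclidean distance at least $\frac{1}{2K}$. In particular, $M$ is covered by $K^C$ intrinsic balls of radius $\frac{1}{K}$. Therefore the volume and the intrinsic diameter of $M$ are at most $K^C$, and Lemma \ref{geometry} follows. \\

Until the end of Section \ref{section.scales}, we suppose that $f \in H^1(M)$ satisfies
\begin{equation}
\label{assumption}
\int_M f^2 \, d\mu = 1, \qquad \int_M |\nabla f|^2 \, d\mu \leq k-3\eps, \qquad \int_M |f| \, d\mu = e^{-D},
\end{equation}
where $D \geq \eps \log K$. Our goal is to show that $D \leq C$. We may therefore assume that $D$ exceeds any given constant depending on $n$ and $\eps$.

\begin{proposition}
\label{minimizer}
There exist smooth functions $u = e^v: M \to (0,\infty)$ and $\beta: \R \to \R$ such that $\cL u + \beta(v) \, u = 0$, the measure $\pi = u^2 \mu$ has mass $1$, and the following holds:
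\begin{itemize}
\item[(i)] $|\beta| \leq 3k$ and $|\beta'| \leq \frac{C}{D}$ on $\R$, and $\beta \leq k-\eps$ on $[-D,\infty)$.
\item[(ii)] $v \geq -2D$ and $\pi(\{v \geq \frac{D}{4}\}) \geq \frac{\eps}{k}$.
\end{itemize}
\end{proposition}

\textbf{Proof.}
Fix a smooth function $V_0: \R \to [-1,1]$ which equals $-1$ on $(-\infty,-2]$, equals $1$ on $[-1,\frac{1}{4}]$, is nonnegative on $[\frac{1}{4},\frac{1}{2}]$, and vanishes on $[\frac{1}{2},\infty)$. Let $V(t) = k \, V_0(t/D)$. We minimize
\[J(u) = \int_M \big ( |\nabla u|^2 + V(\log |u|) \, u^2 \big ) \, d\mu\]
subject to $\int_M u^2 \, d\mu = 1$. The function $t \mapsto V(\log |t|) \, t^2$ is smooth and has compact support. Hence there is a smooth nonnegative minimizer $u$, which is positive by the strong maximum principle. The Euler--Lagrange equation has the stated form with
\[\beta(t) = J(u) + \frac{1}{2} \int_M V'(v) \, d\pi - V(t) - \frac{1}{2} \, V'(t).\]
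Note that $\pi(\{v<-D\}) \leq e^{-2D}$. Using (\ref{assumption}), we obtain
\[k \, \pi(\{v \leq \tfrac{D}{4}\}) - 2k e^{-2D} \leq J(u) \leq J(f) \leq k-3\eps + k e^{-\frac{D}{2}} \leq k-2\eps.\]
This implies (i) and the second part of (ii). It also shows that $\beta>0$ on $(-\infty,-2D]$. Since $\beta(v) \leq 0$ at a minimum of $u$, it follows that $v \geq -2D$. Proposition \ref{minimizer} is proved. \\

\begin{lemma}
\label{bounds.for.v}
There is a constant $C_0 = C_0(n,\eps) \geq 1$ such that $|v(x)| \leq C_0 D$ and $|v(x)-v(y)| \leq e^{C_0 D} |x-y|$ for all $x,y \in M$. Moreover, the function $Q = 1+|x|+|\nabla v|$ satisfies $\int_M Q^2 \, d\pi \leq C$.
\end{lemma}

\textbf{Proof.}
We have $\cL v + |\nabla v|^2 + \beta(v) = 0$. By the Gauss equation, the Bakry--\'Emery Ricci tensor of $\cL$ is at least $-K^2$. At a maximum of $|\nabla v|$, Bochner's formula gives $|D^2 v|^2 \leq CK^2 |\nabla v|^2$. On the other hand, $|\Delta_M v| \geq |\nabla v|^2 - CK |\nabla v| - C$. Hence $|\nabla v| \leq CK$. The Lipschitz bound now follows from Lemma \ref{geometry} and $\log K \leq D/\eps$.

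Let $w = (1+|x|^2)^4$, and let $\bar{x}$ be a maximum point of $u/w$. At $\bar{x}$ we have $\cL w \geq -3k w$. In the shrinker case, $\cL w < -2w$ when $|x|$ is large. Thus $|\bar{x}| \leq C$ in both cases. The intrinsic ball of radius $\frac{1}{K}$ around $\bar{x}$ has $\mu$-measure at least $K^{-C}$, and $u \geq c \, u(\bar{x})$ on this ball. Consequently, $u(\bar{x}) \leq K^C$, and so $v \leq C \log K \leq CD$ on $M$.

Finally, $\int_M |\nabla v|^2 \, d\pi = \int_M \beta(v) \, d\pi \leq 3k$. In the shrinker case, the identity $\cL |x|^2 = 2n-|x|^2$ gives $\int_M |x|^2 \, d\pi = 2n + 4 \int_M \langle x,\nabla v \rangle \, d\pi$. Hence $\int_M |x|^2 \, d\pi \leq C$. Lemma \ref{bounds.for.v} is proved. \\

We now fix $\delta \in (0,\frac{1}{10})$, depending only on $n$ and $\eps$, such that
\begin{equation}
\label{choice.of.delta}
k-7\delta - \frac{k-\eps}{1-5\delta} \geq \frac{\eps}{2}.
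\end{equation}
We write
\[U = k-6\delta - \frac{|\nabla v|^2}{1-5\delta}, \qquad \hat{\cL} = \cL + 2 \langle \nabla v,\nabla \cdot \rangle.\]
The operator $\hat{\cL}$ is symmetric with respect to $\pi$.

\section{A two-point function}

Let $e$ be a unit vector, and let $T: P \to P'$ be a linear map between $n$-dimensional subspaces of a Euclidean space. Given an orthonormal basis $e_1,\hdots,e_n$ of $P$, we put
\[E(T) = \sum_{i=1}^n |e_i-Te_i|^2, \qquad I(T) = \sum_{i=1}^n \langle e_i-Te_i,e \rangle^2.\]
We call $T$ admissible if $T = \sigma O$, where $\sigma \in [\frac{1}{2},2]$ and $O$ is an isometry. We use the same letter for a subspace and the orthogonal projection onto it.

\begin{lemma}
\label{coupling}
Let $P,P'$ be hyperplanes in $\R^{n+1}$, and let $\alpha = \max \{|Pe|,|P'e|\}$.
\begin{itemize}
\item[(i)] There is an admissible $T$ with $E(T) \leq (2-2c_0) \, I(T)$, where $c_0 = c_0(n) > 0$.
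\item[(ii)] If $\alpha<1$, there is an isometry $T$ with $(1-\alpha^2) \, E(T) \leq I(T)$.
\end{itemize}
\end{lemma}

\textbf{Proof.}
Choose unit normals $\nu,\nu'$ which make angles $\vartheta,\vartheta' \in [0,\frac{\pi}{2}]$ with $e$. Let $a = \cos \vartheta$ and $a' = \cos \vartheta'$. For (ii), we take the rotation in the plane of $\nu$ and $\nu'$ which maps $\nu$ to $\nu'$. Then each vector $e_i-Te_i$ is parallel to $\nu+\nu'$, and the claim follows.

By compactness, it suffices to prove (i) in a neighborhood of each triple $(P,P',e)$. Let $\rho$ be the reflection across $e^\perp$. The maximum of $\sum_i \langle \rho e_i,Oe_i \rangle$ over all isometries $O: P \to P'$ equals $n-1+|\langle \rho\nu,\nu' \rangle|$. For the optimal $O$, the quantity $E(\sigma O) - 2I(\sigma O)$ equals
\[\mathcal{B}(\sigma) = (n-2+2a^2) + \sigma^2 (n-2+2a'^2) - 2\sigma \, (n-1+|\langle \rho\nu,\nu' \rangle|).\]
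We have $-\langle \rho\nu,\nu' \rangle \geq \cos(\vartheta+\vartheta')$. Therefore,
\[\tfrac{1}{2} \, \mathcal{B}(1) = \cos(\vartheta+\vartheta') \cos(\vartheta-\vartheta') - |\langle \rho\nu,\nu' \rangle| \leq 0.\]
If $\mathcal{B}(1)=0$, then $\mathcal{B}'(1) = 2(a'^2-a^2)$. Hence $\mathcal{B}$ is negative somewhere on $[\frac{1}{2},2]$, unless $\mathcal{B}(1)=0$ and $a=a'$. The strict inequality $E<2I$ persists for nearby triples. In the exceptional case, $|\langle \rho\nu,\nu' \rangle| = \cos 2\vartheta$, which forces $\nu=\nu'$ and $a^2 \geq \frac{1}{2}$.

Near an exceptional triple, we write $P' = \{\xi + \langle w,\xi \rangle \nu : \xi \in P\}$ with $w \in P$ small. Let $e' = Pe$ and
\[X\xi = \langle w,\xi \rangle \, e' - \langle e',\xi \rangle \, w + \langle w,e' \rangle \, \xi\]
for $\xi \in P$. Then $X$ is the sum of a skew-symmetric map and a multiple of the identity. Moreover, $\langle X\xi,e \rangle = |e'|^2 \langle w,\xi \rangle$ and $|X|^2 \leq n |w|^2 |e'|^2$. Let $T$ be $\exp(X/n)$ followed by the rotation used in (ii). Then $T$ is admissible, and $T\xi-\xi = \langle w,\xi \rangle \nu + \frac{1}{n} X\xi + O(|w|^2 |\xi|)$. With $t = \frac{1-a^2}{n}$, we obtain
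\[E(T) \leq (1+t) \, |w|^2 + O(|w|^3), \qquad I(T) = (a+t)^2 \, |w|^2 + O(|w|^3).\]
Since $2(a+t)^2 - (1+t) \geq 2a^2-1+(4a-1)t > 0$ for $a^2 \geq \frac{1}{2}$, statement (i) holds near these triples as well. Lemma \ref{coupling} is proved. \\

\begin{corollary}
\label{coupling.on.M}
Let $x,y \in M$ with $0 < d = |x-y| \leq 1$. Let $e = \frac{x-y}{d}$, $P = T_x M$, $P' = T_y M$, and $\alpha = \max \{|Pe|,|P'e|\}$.
\begin{itemize}
\item[(i)] There is an admissible $T$ with $E(T) \leq (2-2c_0) \, I(T) + Cd^2$.
\item[(ii)] There is $\alpha_0 = \alpha_0(n,\delta)>0$ such that, if $\alpha \leq \alpha_0$, some isometry $T$ satisfies $E(T) \leq (1+\delta) \, I(T) + \delta d^2$.
\end{itemize}
\end{corollary}

\textbf{Proof.}
Only the spherical case needs an argument. Let $\Pi$ be the rotation in the plane of $x$ and $y$ which maps $x$ to $y$, and let $e_0$ be a unit vector in this plane orthogonal to $x$. Lemma \ref{coupling}, applied to $(P,\Pi^{-1} P',e_0)$ in $T_x S^{n+1}$, gives a map $T_0$. For $T = \Pi T_0$ we compute
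\[E(T) = E(T_0) + d^2 \sum_i \langle e_i,e_0 \rangle \langle T_0 e_i,e_0 \rangle, \qquad I(T) = \Big ( 1-\frac{d^2}{4} \Big ) \, I(T_0),\]
where $I(T_0)$ is taken with respect to $e_0$. The projections of $e_0$ to $P$ and $\Pi^{-1} P'$ have length at most $2\alpha$. Hence the sum and $I(T_0)$ are bounded by $C\alpha^2$, and the corollary follows. \\

\begin{definition}
Let $\eta = \min \{c_0,\delta\}$. For $x \in M$ and $s \in \R$, we define
\[h_1(x,s) = \max_{y \in M} \big ( v(x) - v(y) - e^{-\eta s} |x-y|^\eta \big ).\]
\end{definition}

Clearly $h_1 \geq 0$. If $h_1(x,s)>0$, we let $y$ be a maximizer which is closest to $x$, and we put
\[d = |x-y|, \qquad L = \eta \, e^{-\eta s} d^\eta, \qquad R = \frac{L}{d}.\]

\begin{proposition}
\label{two.point}
Suppose that $h_1(x,s)>0$, $d \leq 1$, $R \geq 1$, and $L \leq L_0$. Let $h$ be a function on $M$ which has a second order Taylor expansion at $x$ and satisfies $h \geq h_1(\cdot,s)$, with equality at $x$. Then
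\[\hat{\cL} h \geq c \, |\nabla h|^2 + L \, U - \frac{C}{D} \, h - CRQ \, 1_{\{R \leq CQ\}}\]
at $x$. Here, the constants may also depend on $L_0$.
\end{proposition}

\textbf{Proof.}
We use the notation of Corollary \ref{coupling.on.M}, and we write $p = \nabla v(x)$. The first derivative conditions are
\[\nabla v(y) = R \, P'e, \qquad \nabla h = p - R \, Pe.\]
Given an admissible map $T = \sigma O$, we put
\[\zeta = p - T^* \nabla v(y), \qquad \omega = d^{-1} (Pe - T^* P'e).\]
Then $\nabla h = \zeta - L\omega$ and $d^2 |\omega|^2 = I(T)$. Consider the operator $\mathbb{L} = \cL_x + \sigma^2 \cL_y + 2 \sum_i \partial_{e_i} \partial_{Te_i}$ at $(x,y)$. We have
\begin{align*}
\mathbb{L}(v(x)-v(y)) + 2 \langle p,\zeta \rangle &= \sigma^2 \beta(v(y)) - \beta(v(x)) + |\zeta|^2, \\
\mathbb{L} \log |x-y| &= -k \, d^{-1} \langle e,x-\sigma^2 y \rangle + d^{-2} E(T) - 2|\omega|^2.
\end{align*}
The second derivative test in the directions $(e_i,Te_i)$ therefore gives
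\begin{align}
\label{second.variation}
\hat{\cL} h &\geq \sigma^2 \beta(v(y)) - \beta(v(x)) + |\zeta|^2 \\
&+ L \, \Big ( \frac{k \, \langle e,x-\sigma^2 y \rangle}{d} + (2-\eta) \, |\omega|^2 - \frac{E(T)}{d^2} - 2 \langle p,\omega \rangle \Big ). \notag
\end{align}

Suppose first that $\alpha \leq \alpha_0$. We choose $T$ as in Corollary \ref{coupling.on.M} (ii), so that $\sigma=1$. The expression in parentheses is at least
\[k-\delta + (1-2\delta) \, |\omega|^2 - 2 \langle p,\omega \rangle \geq U + 5\delta + 3\delta \, |\omega|^2.\]
Since $v(x)-v(y) = h + L/\eta$, we have $\beta(v(y)) - \beta(v(x)) \geq -\frac{C}{D} h - \delta L$. Finally, $|\zeta|^2 + 3\delta L |\omega|^2 \geq c |\nabla h|^2$ because $L \leq L_0$. This gives the assertion.

Suppose next that $\alpha > \alpha_0$. We choose $T$ as in Corollary \ref{coupling.on.M} (i). Using $L |\omega| \leq 3R$, $L \leq R$, and $R \geq 1$, we deduce from (\ref{second.variation}) that
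\[\hat{\cL} h - kL \geq |\zeta|^2 + c_0 L |\omega|^2 - CRQ \geq c \, (|\zeta|^2 + |\nabla h|^2) - CRQ.\]
As $U \leq k$, this suffices if $R \leq CQ$. Moreover, $|\zeta| + |\nabla h| \geq \frac{1}{2} \alpha_0 R - 2|p|$. Hence the term $CRQ$ can be absorbed if $R/Q$ exceeds a large constant. Proposition \ref{two.point} is proved. \\

\section{The distance from a point to a measure}

In the shrinker case, we put $\Sigma = M$, $\cL_\Sigma = \cL$, $\tau = \frac{1}{2}$, and $\varphi = u^{\frac{1}{24n}}$. In the spherical case, we let $\Sigma = \{ry : r>0, \, y \in M\}$ be the cone over $M$, and we put $\cL_\Sigma = \Delta_\Sigma$, $\tau=0$, and $\varphi(ry) = r^{-\frac{1}{4}} u(y)^{\frac{1}{24n}}$. In both cases, $\Sigma$ is a hypersurface in Euclidean space and $\cL_\Sigma x = -\tau x$. Note that $\cL u^{\frac{1}{12n}} \leq \frac{1}{4} u^{\frac{1}{12n}}$, and that $\Delta_\Sigma r^{-\frac{1}{2}} \leq -\frac{1}{4} r^{-\frac{5}{2}}$ on the cone. Hence $\cL_\Sigma \varphi^2 \leq \varphi^2$, and therefore
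\begin{equation}
\label{varphi}
\cL_\Sigma \varphi \leq \varphi - \frac{|\nabla \varphi|^2}{\varphi}.
\end{equation}

\begin{definition}
\label{def.F}
Fix a smooth function $\gamma$ with $\frac{1}{2} - \delta \leq \max \{t,1-t\} \, \gamma(t) \leq \frac{1-\delta}{2}$ for $t \in [0,1]$. Let
\[\Phi(z,N) = \frac{1}{2} \log N - \int_{|z|^2/N}^1 \gamma(t) \, dt.\]
Given a point $x$ and a probability measure $m$ on $\Sigma$, we define
\[F(x,m) = e^{\Phi(z,N)}, \quad \text{where } z = \int (y-x) \, dm(y), \quad N = \int |y-x|^2 \, dm(y).\]
If $N=0$, we put $F=0$.
\end{definition}

We have $\frac{1}{2} \sqrt{N} \leq F \leq \sqrt{N}$, and $F(x,m) = |x-y|$ if $m$ is the unit mass at $y$. Let
\[t = \frac{|z|^2}{N}, \qquad b = \frac{1}{2} - t \gamma(t), \qquad a = 2b+2\gamma(t) = 1+2(1-t) \, \gamma(t).\]
Then $\Phi_N = b/N$, $\Phi_z = 2\gamma z/N$, and $\nabla_x \log F = -az/N$. The choice of $\gamma$ gives
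\begin{equation}
\label{a.and.b}
\frac{\delta}{2} \leq b \leq \frac{1}{2}, \qquad 1 \leq a \leq 2, \qquad b \, (2-a) \leq \delta, \qquad at + 2b \, (1-t) = 1.
\end{equation}
For $\theta>0$, we write $G(x,m) = \log F(x,m) + \theta \log \int \varphi \, dm$.

\begin{proposition}
\label{multi.point}
The following holds if $\theta$ is sufficiently small, depending only on $n$ and $\delta$. Let $x \in \Sigma$, and let $m$ be a finitely supported probability measure on $\Sigma$ with $F(x,m)>0$. Suppose that $G(x,m') \geq G(x,m)$ for all such measures $m'$ with $F(x,m') \geq \frac{1}{2} F(x,m)$. Then $m$ extends to a smooth family $m(x')$ of finitely supported probability measures, defined for $x' \in \Sigma$ near $x$, such that $g(x') = G(x',m(x'))$ satisfies
\[\cL_\Sigma g \leq -\tau + \theta - (1-4\delta) \, |\nabla^\Sigma g|^2\]
at $x$.
\end{proposition}

\textbf{Proof.}
\emph{Step 1.} We compute the second variation. Let $m$ have masses $m_i>0$ at the points $y_i$. Let $P = T_x \Sigma$ and $P_i = T_{y_i} \Sigma$. We put $\psi = \theta \varphi / \int \varphi \, dm$ and $I_i = |\nabla \psi(y_i)|^2/\psi(y_i)$. Consider the function
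\[q(y) = \Phi_N \, |y-x|^2 + \langle \Phi_z,y-x \rangle + \psi(y)\]
on $\Sigma$, where $\Phi_N$ and $\Phi_z$ are evaluated at $(x,m)$. Moving $m$ linearly towards the unit mass at $y$ shows that $q(y) \geq \int q \, dm$. Hence $q$ attains its minimum at each $y_i$.

Let $T_i: P \to P_i$ be linear maps of operator norm at most $1$, and let $l_i$ be linear forms on $P$ with $\sum_i l_i = 0$. For $x' = \exp_x \xi$, let $m(x')$ have mass $m_i + l_i(\xi)$ at $\exp_{y_i} T_i \xi$. We put
\begin{equation}
\label{def.Z}
Z\xi = \sum_i m_i \, T_i \xi + \sum_i l_i(\xi) \, y_i.
\end{equation}
Dots denote derivatives at $x$ along the geodesic with unit velocity $e \in P$, with the functions $q$ and $\psi$ held fixed. Let $\Psi = \int \psi \, dm(x')$. Then $\dot{z} = Ze-e$. The first derivative of $\int q \, dm(x')$ vanishes, and its second derivative is $\sum_i m_i \, D^2 q(T_i e,T_i e)$. It follows that $\omega := \nabla^\Sigma g = P \, \nabla_x \log F$ does not depend on $T_i$ and $l_i$, and
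\begin{align*}
\ddot{g} &= \sum_i m_i \, D^2 q(T_i e,T_i e) + \langle \nabla_x \log F,\ddot{x} \rangle + \Phi_N \, (2-4 \langle e,Ze \rangle) \\
&+ D^2 \Phi[\dot{z},\dot{N}] - \theta^{-1} \dot{\Psi}^2.
\end{align*}
Here $D^2 \Phi[\cdot]$ is the Hessian of $\Phi$, viewed as a quadratic form.

We sum over an orthonormal basis of $P$. Since $D^2 q \geq 0$ and $\nabla q = 0$ at $y_i$, the first term contributes at most $\sum_i m_i \, \cL_\Sigma q(y_i)$. By (\ref{varphi}),
\[\cL_\Sigma q(y_i) \leq 2 \Phi_N \dim \Sigma - \tau \, \langle y_i, 2\Phi_N (y_i-x) + \Phi_z \rangle + \psi(y_i) - I_i.\]
The second term contributes $-\tau \langle x,\nabla_x \log F \rangle$ to $\cL_\Sigma g$. The terms involving $\tau$ add up to $-\tau \, (2N\Phi_N + \langle z,\Phi_z \rangle) = -\tau$. Hence $\cL_\Sigma g \leq -\tau + \theta + \mathcal{Q}$, where
\[\mathcal{Q} = \sum_e \Big ( D^2 \Phi[\dot{z},\dot{N}] - 4\Phi_N \langle e,\dot{z} \rangle - \theta^{-1} \dot{\Psi}^2 \Big ) - \sum_i m_i I_i.\]
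It remains to choose $T_i$ and $l_i$ so that $\mathcal{Q} \leq -(1-4\delta) |\omega|^2$. The rest of the proof uses only the minimizing property of $m$ and is invariant under translations and dilations. We may therefore assume that $x=0$ and $N=1$, so that $\omega = -a \, Pz$. The constants below do not depend on $\theta$.

\emph{Step 2.} We compare our variation with a dilation about $x$. Let $S = \mathrm{id} - a \, z \otimes z$, let $\iota$ be the inclusion of $P$ into the ambient space, and let $W = Z - S\iota$. The identity $\langle \omega,e \rangle = \dot{g} = 2\gamma \langle z,\dot{z} \rangle + b\dot{N} + \dot{\Psi}$ gives
\[(\dot{z},\dot{N}) = \langle \omega,e \rangle \, (z,2) + \big ( We, \, -b^{-1} (2\gamma \langle z,We \rangle + \dot{\Psi}) \big ).\]
Differentiating $\Phi(rz,r^2) = \Phi(z,1) + \log r$ twice, we obtain $D^2 \Phi[z,2] = -1-2b$. By (\ref{a.and.b}), the terms in the first sum in $\mathcal{Q}$ which involve neither $W$ nor $\dot{\Psi}$ add up to
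\[\Big ( -1-2b+\frac{4b}{a} \Big ) \, |\omega|^2 \leq -(1-2\delta) \, |\omega|^2.\]
If $\theta$ is small, we can use $-\theta^{-1} \dot{\Psi}^2$ and Young's inequality to absorb the other terms involving $\dot{\Psi}$. This gives
\begin{equation}
\label{bound.for.Q}
\mathcal{Q} \leq -(1-3\delta) \, |\omega|^2 - \langle \Gamma,W \rangle + C_1 |W|^2 - \sum_i m_i I_i.
\end{equation}
Here $C_1 \geq 1$ is a constant, and $\Gamma$ is a linear map which does not depend on $T_i$ and $l_i$ and satisfies $|\Gamma - 4b \, \iota| \leq C|\omega|$.

The maps of the form (\ref{def.Z}) make up a closed convex set containing $0$. We choose $Z$ in this set so as to minimize $-\langle \Gamma,W \rangle + C_1 |W|^2$. Then $|W| \leq C$, and $Z$ maximizes $\langle B,\cdot \rangle$ on this set, where $B = \Gamma - 2C_1 W$. Since the forms $l_i$ are subject only to $\sum_i l_i=0$, the range of $B$ is orthogonal to all differences $y_i-y_j$. Moreover, $\langle B,Z \rangle = \sum_i m_i \|P_i B\|_1$, where $\|\cdot\|_1$ denotes the sum of the singular values. Since $\langle B,S\iota \rangle \leq \|SB\|_1$, we conclude that
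\begin{equation}
\label{duality}
-\langle \Gamma,W \rangle + C_1 |W|^2 \leq \sum_i m_i \, \big ( \|SB\|_1 - \|P_i B\|_1 \big ) - C_1 |W|^2.
\end{equation}

\emph{Step 3.} Let $\varrho = |W|+|\omega|$. We claim that
\begin{equation}
\label{claim}
\|SB\|_1 - \|P_i B\|_1 \leq I_i + C\theta^{\frac{1}{8}} \varrho^2
\end{equation}
for each $i$. For small $\theta$, the proposition follows from (\ref{bound.for.Q}), (\ref{duality}), and (\ref{claim}). To prove the claim, we may assume that $I_i \leq \|SB\|_1 \leq C$.

We have $q(y_i) = \int q \, dm = b+2\gamma t+\theta$. In particular, $|y_i| \leq C$. Move $m$ linearly towards the unit mass at $y_i$. The first derivative of $G$ vanishes, and the second derivative is at most $C - \theta^{-1} (\psi(y_i)-\theta)^2$. Since $m$ is a minimizer, it follows that
\[\psi(y_i) \leq C\theta^{\frac{1}{2}}, \qquad |\nabla \psi(y_i)|^2 \leq C\theta^{\frac{1}{2}} I_i.\]
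Let $X_i = 2b \, y_i + 2\gamma z$. Since $\nabla q(y_i) = 0$, we have $P_i X_i = -\nabla \psi(y_i)$. The formula for $q(y_i)$ gives
\[|X_i|^2 = \kappa + 4b \, (\theta - \psi(y_i)), \qquad \text{where } \kappa = 4b^2 (1-t) + a^2 t \geq \delta^2.\]
By (\ref{a.and.b}),
\[\kappa \, (2-at) - a = 4b^2 \, (1-t) \, (2-a) \geq 0.\]
Let $\xi$ lie in the range of $B$. Then $\langle \xi,y_i \rangle = \langle \xi,z \rangle$, so $\langle \xi,X_i \rangle = a \langle \xi,z \rangle$. As $\Sigma$ is a hypersurface, its normal line at $y_i$ is spanned by $X_i + \nabla \psi(y_i)$. Therefore,
\begin{align*}
|\xi|^2 - |P_i \xi|^2 &= \frac{(a \langle \xi,z \rangle + \langle \xi,\nabla \psi(y_i) \rangle)^2}{|X_i|^2 - |\nabla \psi(y_i)|^2} \\
&\leq a \, (2-at) \, \langle \xi,z \rangle^2 + C\theta^{\frac{1}{4}} \big ( \langle \xi,z \rangle^2 + I_i \, |\xi|^2 \big ).
\end{align*}
The first term on the right hand side equals $|\xi|^2 - |S\xi|^2$. Since $|B-4b\,\iota| \leq C\varrho$ and $|Pz| \leq \varrho$, we have $|B^* z| \leq C\varrho$ and $|SB-4b\,\iota| \leq C\varrho$. Thus
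\[(P_i B)^* (P_i B) \geq (SB)^* (SB) - C\theta^{\frac{1}{4}} \, (\varrho^2+I_i) \, \mathrm{id}.\]
We now compare singular values. If $\varrho$ is less than a small constant, all singular values of $SB$ are at least $2b$. In this case, the left hand side of (\ref{claim}) is at most $C\theta^{\frac{1}{4}} (\varrho^2+I_i)$. Otherwise, it is at most $C\theta^{\frac{1}{8}} \leq C\theta^{\frac{1}{8}} \varrho^2$. This establishes (\ref{claim}), and with it Proposition \ref{multi.point}. \\

\begin{corollary}
\label{multi.point.on.M}
If $x \in M$ and $\theta$ is sufficiently small, the restriction of $g$ to $M$ satisfies $\cL g \leq -k+5\delta - (1-4\delta) \, |\nabla g|^2$ at $x$.
\end{corollary}

\textbf{Proof.}
This is clear in the shrinker case. In the spherical case, dilating both $x$ and $m$ by $r$ adds $(1-\frac{\theta}{4}) \log r$ to $G$. The minimizing property of $m$ gives $g(rx) \geq g(x) + (1-\frac{\theta}{4}) \log r$ for $r$ near $1$. Hence $\partial_r g = 1-\frac{\theta}{4}$ and $\partial_r^2 g \geq -(1-\frac{\theta}{4})$ at $x$. The assertion now follows from $\Delta_M g = \Delta_\Sigma g - \partial_r^2 g - n \, \partial_r g$ and $|\nabla^\Sigma g|^2 = |\nabla g|^2 + (\partial_r g)^2$. \\

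\section{An upper bound for $D$}
\label{section.scales}

We fix $\theta \leq \delta$ so that Corollary \ref{multi.point.on.M} holds, and we put $\Lambda = 24n/\theta$. In this section we take $s \leq s_0$, where $s_0 \leq -1$ is a constant chosen below.

\begin{definition}
For $x \in M$ and a probability measure $m$ on $\Sigma$ with finite second moment, let
\[Y(x,s,m) = v(x) - 24n \log \int \varphi \, dm - \Lambda \log_+ \big ( e^{-s} F(x,m) \big ) - 48n - 15.\]
We define $h_2(x,s) = \sup_m Y(x,s,m)$ and $h = \max \{h_1,h_2\}$.
\end{definition}

\begin{lemma}
\label{properties.of.h}
\begin{itemize}
\item[(i)] The supremum defining $h_2$ is attained by a finitely supported measure $m$. If $h_2(x,s) \geq h_1(x,s)$, then $F(x,m) > 2e^s$.
\item[(ii)] If $h(x,s) = h_1(x,s) > 0$, then $d \leq Ce^s$, $L \leq C$, and $R \geq ce^{-s}$.
\item[(iii)] We have $h(\cdot,s) = 0$ for $s \leq -s_1$, where $s_1 = C_0 D/\eta$.
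\item[(iv)] The function $h$ is locally Lipschitz, nondecreasing in $s$, and semiconvex in $x$.
\end{itemize}
\end{lemma}

\textbf{Proof.}
Given $m$, Markov's inequality provides a point $y \in \Sigma$ with $|x-y|^2 \leq 3N$ and $\varphi(y) \leq 3 \int \varphi \, dm$. Let $\hat{y} = y$ in the shrinker case and $\hat{y} = y/|y|$ in the spherical case. Then $|x-\hat{y}| \leq 2|x-y| \leq 7F$, and $|y| \leq 1+4F$ in the spherical case. It follows that
\begin{equation}
\label{comparison}
Y(x,s,m) \leq v(x) - v(\hat{y}) + 24n \log_+ F - \Lambda \log_+ (e^{-s} F) - 15.
\end{equation}

Since $\Lambda \geq 48n$, a maximizing sequence has bounded second moments. Under weak convergence, $z$ is then continuous, while $N$ and $\int \varphi \, dm$ are lower semicontinuous. In the spherical case, the limit has no mass at the vertex, where $\varphi \to \infty$. As $F$ is increasing in $N$, the supremum is attained. By Carath\'eodory's theorem, some finitely supported measure has the same values of $z$, $N$, and $\int \varphi \, dm$. If $F \leq 2e^s$, then $e^{-\eta s} |x-\hat{y}|^\eta \leq 14$, and (\ref{comparison}) gives $Y \leq h_1-1$. This proves (i).

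For (ii), we take $m$ to be the unit mass at the maximizer $y$ for $h_1$. The inequality $Y \leq h_1$ reads $(e^{-s} d)^\eta \leq \Lambda \log_+ (e^{-s} d) + C$. Hence $d \leq Ce^s$, and the bounds for $L$ and $R$ follow.

Now let $s \leq -s_1$. Lemma \ref{bounds.for.v} shows that $h_1 = 0$. If $F \leq e^{-C_0 D}$, then $v(x)-v(\hat{y}) \leq 7$. If $F \geq e^{-C_0 D}$, then
\[\Lambda \log_+ (e^{-s} F) - 24n \log_+ F \geq s_1 - C_0 D \geq 2C_0 D \geq v(x)-v(\hat{y}).\]
In both cases, (\ref{comparison}) gives $Y \leq 0$. This proves (iii).

For (iv), note that $d$ is bounded below, locally uniformly in $s$, wherever $h_1>0$. Indeed, $e^{C_0 D} d > e^{-\eta s} d^\eta$ there. Moreover, the first and second derivatives of $\log F$ with respect to $x$ are bounded by $CF^{-1}$ and $CF^{-2}$, respectively. Hence $h$ is locally Lipschitz. In view of (i), $h(\cdot,s)$ is touched from below at each point by a function with uniformly bounded Hessian on a ball of uniform size. The monotonicity in $s$ is clear. Lemma \ref{properties.of.h} is proved. \\

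We choose $s_0$ so that $d \leq 1$ and $R \geq 1$ in the situation of Lemma \ref{properties.of.h} (ii).

\begin{proposition}
\label{inequality.for.h}
There is a function $\mathcal{E} \geq 0$ with $\int_{-\infty}^{s_0} \mathcal{E}(x,s) \, ds \leq C Q(x)^2$ such that
\[\int_M \Big ( c \, |\nabla h|^2 + U \, \partial_s h - \frac{C}{D} \, h - \mathcal{E} \Big ) \, d\pi \leq 0\]
for almost every $s \leq s_0$. Moreover, $0 \leq \partial_s h \leq C$ almost everywhere.
\end{proposition}

\textbf{Proof.}
Where $h = h_1 > 0$, let $\mathcal{E} = CRQ \, 1_{\{R \leq CQ\}}$ be the error term in Proposition \ref{two.point}. Elsewhere, let $\mathcal{E}=0$. Comparing the maximizers for two values $s<s'$ shows that $d(x,s) \leq d(x,s')$. Hence $R(x,s') \leq e^{-\eta (s'-s)} R(x,s)$, which gives $\int \mathcal{E} \, ds \leq CQ^2$.

Consider a point $(x,s)$ where $\partial_s h$ exists and $h(\cdot,s)$ has a second order Taylor expansion. We claim that
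\begin{equation}
\label{pointwise}
\hat{\cL} h \geq c \, |\nabla h|^2 + U \, \partial_s h - \frac{C}{D} \, h - \mathcal{E}.
\end{equation}
If $h=0$, then $h$ has a minimum at this point, and the claim is trivial. If $h = h_1 > 0$, then $\partial_s h = L$, and we apply Proposition \ref{two.point}.

Suppose finally that $h = h_2 > h_1$, and let $m$ be as in Lemma \ref{properties.of.h} (i). Then $\partial_s h = \Lambda$, and $m$ satisfies the assumptions of Proposition \ref{multi.point}. Up to an additive constant, $v - \Lambda g$ touches $h(\cdot,s)$ from below at $x$. Using Corollary \ref{multi.point.on.M} and $\hat{\cL} v = |\nabla v|^2 - \beta(v)$, we obtain
\begin{align*}
\hat{\cL} h &\geq |\nabla v|^2 - 3k + \Lambda \, \big ( k-5\delta + (1-4\delta) \, |\nabla g|^2 - 2 \langle \nabla v,\nabla g \rangle \big ) \\
&\geq |\nabla v|^2 + \delta \Lambda \, |\nabla g|^2 + \Lambda \, U,
\end{align*}
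because $\delta \Lambda \geq 3k$. Since $\nabla h = \nabla v - \Lambda \nabla g$, the claim follows.

By the theorems of Rademacher and Alexandrov, for almost every $s$ the inequality (\ref{pointwise}) holds for almost every $x$. The singular part of the Laplacian of a semiconvex function is nonnegative. Hence the integral of the pointwise values of $\hat{\cL} h$ with respect to $\pi$ is nonpositive. Proposition \ref{inequality.for.h} is proved. \\

\begin{proposition}
\label{bound.for.D}
We have $D \leq C$.
\end{proposition}

\textbf{Proof.}
Let $\chi(s) = s_1^{-j} (s_0-s)^j$ for $s \in [-s_1,s_0]$, where $j \geq 2$ is an integer. All integrals in $s$ are taken over this interval. By Lemma \ref{properties.of.h} (iii),
\[\bar{h}(x) := \int \chi \, \partial_s h \, ds = \int |\chi'| \, h \, ds.\]
Note that $0 \leq \bar{h} \leq CD$ and $|\chi'| \geq j\chi/s_1$. Since $s_1 \leq CD$, we can choose $j = j(n,\eps)$ so that $\frac{C}{D} \int \chi h \, ds \leq \delta \bar{h}$, where $C$ is the constant in Proposition \ref{inequality.for.h}. That proposition then gives
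\begin{equation}
\label{integrated}
c \iint \chi \, |\nabla h|^2 \, ds \, d\pi + (k-7\delta) \int_M \bar{h} \, d\pi \leq \frac{1}{1-5\delta} \int_M \bar{h} \, |\nabla v|^2 \, d\pi + C.
\end{equation}
We test the equation for $u$ against $\bar{h} u$. Using Proposition \ref{minimizer} (i) and $\pi(\{v<-D\}) \leq e^{-2D}$, we obtain
\begin{align*}
\int_M \bar{h} \, |\nabla v|^2 \, d\pi &= \int_M \beta(v) \, \bar{h} \, d\pi - \int_M \langle \nabla v,\nabla \bar{h} \rangle \, d\pi \\
&\leq (k-\eps) \int_M \bar{h} \, d\pi + C + \iint |\chi'| \, |\nabla v| \, |\nabla h| \, ds \, d\pi.
\end{align*}
We have $\int \chi^{-1} (\chi')^2 \, ds \leq C$ and $\int_M |\nabla v|^2 \, d\pi \leq C$. By Young's inequality, the last term is absorbed by the first term in (\ref{integrated}), at the cost of a constant. Using (\ref{choice.of.delta}), we conclude that
\begin{equation}
\label{upper.bound}
\int_M \bar{h} \, d\pi \leq C.
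\end{equation}

It remains to bound $\bar{h}$ from below. Since $\int_M u^2 \, d\mu = 1$ and $\int_M |x|^2 \, d\mu \leq 2n$, there is a point $y_0 \in M$ with $u(y_0) \leq 2$ and $|y_0|^2 \leq 4n$. By Proposition \ref{minimizer} (ii) and Lemma \ref{bounds.for.v}, the set
\[\Omega = \{x \in M : v(x) \geq \tfrac{D}{4}, \, |x| \leq C\}\]
satisfies $\pi(\Omega) \geq \frac{\eps}{2k}$ for a suitable $C$. Let $s_* = -\frac{D}{8\Lambda}$. Taking $m$ to be the unit mass at $y_0$ gives $h(x,s_*) \geq \frac{D}{8} - C$ for $x \in \Omega$. As $\chi(s_*) \geq c$, it follows that $\bar{h}(x) \geq \chi(s_*) \, h(x,s_*) \geq cD$ on $\Omega$. Together with (\ref{upper.bound}), this proves Proposition \ref{bound.for.D}. \\

\section{Proof of Theorem \ref{main.thm} and its corollaries}

Let $f \in H^1(M)$ with $\int_M f^2 \, d\mu = 1$, and write $\int_M |f| \, d\mu = e^{-D}$. If $\int_M |\nabla f|^2 \, d\mu \leq k-3\eps$, then $D \leq \eps \log K + C$ by Proposition \ref{bound.for.D}. Hence in every case
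\[\int_M |\nabla f|^2 \, d\mu \geq k-3\eps - C K^{2\eps} \Big ( \int_M |f| \, d\mu \Big )^2.\]
Replacing $\eps$ by $\frac{\eps}{3}$, we obtain Theorem \ref{main.thm}.

Let $p_t(x,y)$ be the kernel of $e^{t\cL}$ with respect to $\mu$. The function $p_{t/2}(x,\cdot)$ is positive, has integral $1$, and its square has integral $p_t(x,x)$. Applying Theorem \ref{main.thm} to it gives $\frac{d}{dt} \, p_t(x,x) \leq -(k-\eps) \, p_t(x,x) + CK^\eps$. For $t_0 = 1 + \frac{\log \cV}{k-\eps}$, it follows that
\begin{equation}
\label{heat.kernel}
p_{t_0}(x,x) \leq \cV^{-1} \, p_1(x,x) + CK^\eps.
\end{equation}
In the spherical case, $p_1(x,x) \leq C(n) \, \cV$ by the heat kernel comparison theorem of Cheng, Li, and Yau \cite{CLY}. In the shrinker case, Colding and Minicozzi \cite{CM1} showed that $-\cL$ has at most $C(n) \, \cV \, \lambda^n$ eigenvalues in $[0,\lambda]$ for each $\lambda \geq \frac{1}{2}$. In both cases, $\operatorname{tr} e^{\cL} \leq C\cV$. Thus (\ref{heat.kernel}) gives $\operatorname{tr} e^{t_0 \cL} \leq CK^\eps$.

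By Lemma \ref{geometry}, $t_0 \leq 1 + \frac{1}{k} \log \cV + C(n) \, \eps \log K$. For $\lambda \leq k$, the number of eigenvalues in $[0,\lambda]$ is therefore at most
\[e^{\lambda t_0} \operatorname{tr} e^{t_0 \cL} \leq C \, K^{C(n) \eps} \, \cV^{\frac{\lambda}{k}}.\]
Since $\eps$ is arbitrary, Corollary \ref{density} follows.

In the spherical case, (\ref{heat.kernel}) gives $p_{t_0}(x,x) \leq CK^\eps$ for all $x$. Expanding in eigenfunctions and using the bound $\lambda_1 \geq \frac{n}{2}$ of Choi and Wang \cite{CW}, we obtain
\[|p_t(x,y)-1| \leq CK^\eps \, e^{-\frac{n}{2} (t-t_0)}\]
for $t \geq t_0$. After renaming $\eps$, this is Corollary \ref{mixing}.

\end{document}
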